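\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,geometry,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=2.2em}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vep}{\varepsilon}
\newcommand{\lhu}{\leftharpoonup}
\newcommand{\rhu}{\rightharpoonup}
\newcommand{\E}{\mathsf{E}}
\newcommand{\lint}{{\textstyle\int_H^{\ell}}}
\newcommand{\rcoint}{{\textstyle\int^H_r}}
\newcommand{\limone}{\varprojlim\nolimits^{1}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

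\begin{document}

\title[Radford's Formula for All AS-Gorenstein Hopf Algebras]{Radford's Formula Holds for All\\ AS-Gorenstein Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu and Zhu extended Radford's $S^4$ formula to left AS-Gorenstein Hopf algebras whose coradical is coreflexive or whose trivial module satisfies a finiteness condition. We prove the formula for every left AS-Gorenstein Hopf algebra, and for every right AS-co-Gorenstein Hopf algebra, over an arbitrary field $\Bbbk$. The main step is a bound on size: a left AS-Gorenstein Hopf algebra has vector space dimension at most $\max(|\Bbbk|,\aleph_0)$. It follows that the antipode is always bijective and that the AS-Gorenstein condition is left-right symmetric. We also show that the trivial module of an AS-Gorenstein Hopf algebra is of type $\mathrm{FP}_\infty$ if the field is countable, or if the Hopf algebra is countably generated, pointed or cosemisimple.
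\end{abstract}

\maketitle

\section{Introduction}

Radford \cite{Rad76} proved that the antipode $S$ of a finite-dimensional Hopf algebra $H$ satisfies
\begin{equation}\label{eq:S4}
S^4(h)=g\,(\alpha\rhu h\lhu\alpha^{-1})\,g^{-1}\qquad(h\in H),
\end{equation}
where the group-like element $g$ and the character $\alpha$ are read off from the integrals. Beattie, Bulacu and Torrecillas \cite{BBT07} carried the formula over to co-Frobenius Hopf algebras.

For Artin--Schelter Gorenstein (AS-Gorenstein) Hopf algebras, the role of the integrals is played by the one-dimensional space $\lint=\Ext_H^d(\Bbbk,H)$ of Lu, Wu and Zhang \cite{LWZ07}; see \cite{Bro26} for a survey. In the noetherian case, Brown and Zhang \cite{BZ08} obtained \eqref{eq:S4} with an unspecified unit in place of $g$, and asked which inner automorphism occurs \cite[Question~4.6]{BZ08}.

The closest earlier work is that of Wu and Zhu \cite{WZ26}. They constructed a canonical action of $H^*$ on $\lint$ and showed that \eqref{eq:S4} follows once this action is rational. They proved rationality when the coradical of $H$ is coreflexive, and when $\Bbbk$ is of type $\mathrm{FP}_d$ \cite[Theorem~3.9]{WZ26}. For AS-co-Gorenstein Hopf algebras they proved the parallel statement about the space $\rcoint$ of homological cointegrals, again for a coreflexive coradical \cite[Theorem~3.16]{WZ26}.

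One-dimensional $H^*$-modules need not be rational. Over a finite field, each non-principal ultrafilter on the set of group-like elements gives a non-rational one. Over an infinite field the same phenomenon occurs at measurable cardinals (cf.\ \cite[Section~3.7]{HR74}). This leaves the following question.

\begin{ques}
Does the AS-Gorenstein condition, or the AS-co-Gorenstein condition, imply \eqref{eq:S4} by itself?
\end{ques}

We show that both do.

\begin{thm}[Theorems~\ref{thm:main} and~\ref{thm:co}]\label{thm:A}
Let $H$ be a Hopf algebra over an arbitrary field.
\begin{enumerate}
\item If $H$ is left AS-Gorenstein, then $\lint$ is a rational $H^*$-module, and \eqref{eq:S4} holds for the group-like element and the character determined by $\lint$.
\item If $H$ is right AS-co-Gorenstein, the same is true of $\rcoint$.
\end{enumerate}
\end{thm}

In particular, all these Hopf algebras have bijective antipode. For AS-Gorenstein Hopf algebras this was known under further hypotheses \cite{LOWY18,WZ26}, and for noetherian Hopf algebras it is a recent theorem of Sciandra \cite{Sci26}.

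Part (2) has a short proof. Part (1) rests on the first assertion of the next theorem.

\begin{thm}[Corollary~\ref{cor:size} and Theorem~\ref{thm:FP}]\label{thm:B}
Let $H$ be a left AS-Gorenstein Hopf algebra over $\Bbbk$.
\begin{enumerate}
\item $\dim_\Bbbk H\leqslant\max(|\Bbbk|,\aleph_0)$.
\item The trivial module is of type $\mathrm{FP}_\infty$ if $\Bbbk$ is countable, or $H$ is countably generated, or $H$ is right faithfully flat over all its Hopf subalgebras.
\end{enumerate}
\end{thm}

Thus one of the two hypotheses of \cite[Theorem~3.9]{WZ26} is always met: the first over an infinite field, by (1) and \cite{Rad73}, and the second over a finite field.

The dimension bound uses two facts about arbitrary Hopf algebras. First, the kernel of a finite matrix over $H$ needs at most $\max(|\Bbbk|,\aleph_0)$ generators. This substitutes for flatness over Hopf subalgebras, which can fail even for finite-dimensional subalgebras \cite{Skr25}. Second, if $H$ is large, a cocycle with values in a small Hopf subalgebra can be translated away from that subalgebra, and the comultiplication detects the translation. As a coefficient module, $H$ then behaves like a free module of large rank. This lets us adapt the diagonal argument of Eklof and Fuchs \cite{EF88} and Shelah's singular compactness argument \cite{She75,Hod81}, which were combined in a similar way for coefficient classes closed under direct sums in \cite{ST07}. We prove the versions we need in full, within ZFC.

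\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} contains the definitions and the construction we take from \cite{WZ26}. Section~\ref{sec:size} proves the dimension bound, and Section~\ref{sec:S4} deduces the two $S^4$ formulas. Section~\ref{sec:app} treats bijectivity of $S$, finiteness of the trivial module, and the order of $S^2$.

\medskip
\noindent\textbf{Conventions and notation.}
Dimensions of vector spaces are cardinals, and ``countable'' includes ``finite''. We write $\Delta(h)=h_1\otimes h_2$, and $v_{-1}\otimes v_0$ for a left coaction. For a subcoalgebra $C$, put $C^+=C\cap\Ker\vep$. For $f\in H^*$ and $h,l\in H$,
\[
f\rhu h=h_1f(h_2),\quad h\lhu f=f(h_1)h_2,\quad (h\rhu f)(l)=f(lh),\quad (f\lhu h)(l)=f(hl).
\]
A module is of type $\mathrm{FP}_n$ ($n\leqslant\infty$) if it has a projective resolution that is finitely generated in all degrees $\leqslant n$. Every finite subset of $H$ lies in a finite-dimensional subcoalgebra, so every subset $Z$ lies in a Hopf subalgebra of dimension at most $|Z|+\aleph_0$. An increasing well-ordered chain of sets is \emph{continuous} if each limit term is the union of the earlier terms. A \emph{club} in a regular uncountable cardinal is a closed unbounded subset, and a set is \emph{stationary} if it meets every club.

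\section{Preliminaries}\label{sec:prelim}

We recall homological integrals and cointegrals with their $H^*$-actions, and then list three criteria for rationality.

\subsection{Homological integrals and cointegrals}

The definitions are those of \cite{WZ26}. No noetherian hypothesis is made.

\begin{defn}
Let $H$ be a Hopf algebra, and let $\mathcal M^H$ be its category of right comodules.
\begin{enumerate}
\item $H$ is \emph{left AS-Gorenstein} of dimension $d$ if ${}_HH$ has injective dimension $d<\infty$, the space $\lint:=\Ext^d_H(\Bbbk,H)$ is one-dimensional, and $\Ext^i_H(\Bbbk,H)=0$ for $i\neq d$.
\item $H$ is \emph{right AS-co-Gorenstein} of dimension $d$ if $\Ext^i_{\mathcal M^H}(H,-)=0$ for $i>d$, the space $\rcoint:=\Ext^d_{\mathcal M^H}(H,\Bbbk)$ is one-dimensional, and $\Ext^i_{\mathcal M^H}(H,\Bbbk)=0$ for $i\ne d$.
\end{enumerate}
\end{defn}

\subsection{The action of the dual algebra}

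For a left comodule $N$, the free module $H\otimes N$ is a Yetter--Drinfeld module with coaction $h\otimes n\mapsto h_1n_{-1}S(h_3)\otimes h_2\otimes n_0$. Put $N_0=\Bbbk$ and $P_i=H\otimes N_i$, and let $N_{i+1}$ be the kernel of the action map $P_i\to N_i$. This gives a resolution $P$ of $\Bbbk$ by Yetter--Drinfeld modules that are free over $H$, with $\dim P_i\leqslant\dim H+\aleph_0$.

\begin{prop}[{\cite[Lemmas~3.3, 3.13 and Propositions~3.5, 3.15]{WZ26}}]\label{prop:WZ}
Let $H$ be any Hopf algebra.
\begin{enumerate}
\item $\Hom_H(P,H)$ is a complex of right $H^*$-modules under
\begin{equation}\label{eq:action}
(c\lhd f)(v)=f\bigl(S^3(c(v_0)_3)\,S(v_{-1})\,c(v_0)_1\bigr)\,c(v_0)_2 .
\end{equation}
The induced action on $\Ext_H^i(\Bbbk,H)$ and the usual right $H$-action satisfy
\begin{equation}\label{eq:compat}
\bigl(t\lhd(h_1\rhu f)\bigr)h_2=(th_1)\lhd\bigl(f\lhu S^4(h_2)\bigr).
\end{equation}
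\item Let $f\in H^*$ act from the left on $\Ext^i_{\mathcal M^H}(H,\Bbbk)$ through the comodule endomorphism $x\mapsto x\lhu f$ of $H$. There is a canonical left $H$-action on this space such that
\begin{equation}\label{eq:compat-co}
h_1\rhd\bigl((f\lhu S^4(h_2))\rhd t\bigr)=(h_1\rhu f)\rhd(h_2\rhd t).
\end{equation}
\end{enumerate}
\end{prop}

A one-dimensional $H^*$-module is given by an algebra map $\chi\colon H^*\to\Bbbk$. It is \emph{rational} if $\chi$ is evaluation at a group-like element. The following criteria are standard; compare \cite{Rad73,HR74}.

\begin{lem}\label{lem:char}
An algebra map $\chi\colon H^*\to\Bbbk$ is rational in each of the following cases.
\begin{enumerate}
\item $\chi(V^\perp)=0$ for some finite-dimensional subspace $V\subseteq H$.
\item $\chi(e)\neq0$ for some $e\in H^*$ that vanishes on all simple subcoalgebras but one.
\item $\dim H\leqslant|\Bbbk|$.
\end{enumerate}
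\end{lem}
\begin{proof}
(1) Since $H^*/V^\perp=V^*$, the map $\chi$ is evaluation at some $g\in V$. As $\chi$ is multiplicative and unital, $g$ is group-like.

(2) The Jacobson radical of $H^*$ is $H_0^\perp$, where $H_0$ is the coradical \cite[Proposition~5.2.9]{Mon93}. Hence $\chi$ factors through $H_0^*=\prod_CC^*$, the product over the simple subcoalgebras. If $C$ is the exceptional one, then $C^\perp e\subseteq H_0^\perp$. So $\chi(C^\perp)=0$, and (1) applies.

(3) Choose pairwise distinct scalars $a_C$, and let $a=(a_C)\in\prod_CC^*$. The element $a-\chi(a)$ is not invertible, so $\chi(a)=a_C$ for some $C$. The ideal generated by $a-a_C$ is the product of all the other factors. Again $\chi(C^\perp)=0$.
\end{proof}

\section{A dimension bound for AS-Gorenstein Hopf algebras}\label{sec:size}

We begin with two cardinality estimates for Hopf algebras (Proposition~\ref{prop:adm}). They lead to a diagonal construction of cohomology classes (Lemma~\ref{lem:diag}) and then to a decomposition theorem for complexes (Theorem~\ref{thm:dec}). The bound follows by applying that theorem to a resolution of $\Bbbk$.

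\subsection{Two cardinality estimates}

\begin{defn}
An infinite cardinal $\mu$ is \emph{admissible} for $H$ if the following hold.
\begin{enumerate}
\item[(A)] The kernel of each homomorphism between finitely generated free left $H$-modules is generated by at most $\mu$ elements.
\item[(B)] If $L$ is a Hopf subalgebra with $L^+H=H^+$, then $\dim H\leqslant\dim L+\mu$.
\end{enumerate}
\end{defn}

The proof of (A) below was suggested by the descent argument that derives faithful flatness from a bimodule splitting \cite{Chi14,Bic23}. Condition (B) is a form of the classical bound on the cardinality of a ring epimorphism.

\begin{prop}\label{prop:adm}
\leavevmode
\begin{enumerate}
\item The cardinal $\max(|\Bbbk|,\aleph_0)$ is admissible for every Hopf algebra $H$.
\item If $H$ is right faithfully flat over all its Hopf subalgebras, then $\aleph_0$ is admissible.
\end{enumerate}
\end{prop}
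\begin{proof}
We first note that $L^+H=H^+$ implies $HL^+=H^+$. Indeed, $S(H^+)=S(L^+H)\subseteq HL^+$, and each $h\in H^+$ equals $h_1S(\vep(h_2)1-h_2)\in H\,S(H^+)$.

(1) Put $\mu=\max(|\Bbbk|,\aleph_0)$. Let $A$, $D$, $D'$ be finite-dimensional subcoalgebras with $1\in A$. An \emph{$A$-isomorphism} from $D$ to $D'$ is a coalgebra isomorphism $f\colon DA\to D'A$ with $f(D)=D'$ and $f(xa)=f(x)a$ for $x\in D$ and $a\in A$. Fix a basis of $A$, and take a basis of $DA$ extending one of $D$. The structure constants of the coalgebra $DA$ and of the multiplication $D\otimes A\to DA$ form a finite list of scalars, which determines $D$ up to $A$-isomorphism. So for fixed $A$ there are at most $\mu$ classes.

Given an $A$-isomorphism $f$, define linear maps on $DA$ by
\[
\theta(v)=v_1S(f(v_2)),\qquad \Theta(v)=\theta(v_1)\otimes f(v_2).
\]
For $x\in D$ and $a\in A$ we have $\theta(xa)=x_1a_1S(a_2)S(f(x_2))$. Therefore
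\begin{equation}\label{eq:theta}
\theta(xa)=\vep(a)\theta(x),\qquad \Theta(xa)=\Theta(x)(1\otimes a),\qquad \theta(v_1)f(v_2)=v,
\end{equation}
the last identity holding because $f$ is a coalgebra map.

To prove (A), write the homomorphism as $H^p\to H^q$, $z\mapsto zM$, and let $Z$ be its kernel. Choose $A$ containing the entries of $M$, and choose one representative of each $A$-isomorphism class. Any $z\in Z$ lies in $D^p$ for some $D$. Let $f$ be an $A$-isomorphism from $D$ to its representative $D'$. Apply $\Theta$ to each coordinate and write $\Theta(z)=\sum_j h^{(j)}\otimes z^{(j)}$, with $z^{(j)}\in(D')^p$ and the $h^{(j)}\in H$ linearly independent. By \eqref{eq:theta},
\[
\sum_jh^{(j)}\otimes z^{(j)}M=\Theta(zM)=0,\qquad z=\sum_jh^{(j)}z^{(j)}.
\]
Hence all $z^{(j)}$ lie in $Z$. Thus $Z$ is generated by the finite-dimensional spaces $Z\cap(D')^p$, of which there are at most $\mu$.

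To prove (B), let $C$ be a finite-dimensional subcoalgebra containing $1$. Since $H^+=HL^+$, there are finite-dimensional subcoalgebras $D\supseteq C$ and $A\subseteq L$ with $1\in A$ and $C^+\subseteq DA^+$. Choose an ordered basis of $DA$ that starts with $1$ and has bases of $C$ and $D$ as initial segments. Attach to $C$ the record consisting of $A$, the dimensions of $C$, $D$ and $DA$, and the structure constants. There are at most $\dim L+\mu$ possible records.

If $C$ and $C'$ have the same record, we obtain an $A$-isomorphism $f$ with $f(1)=1$ and $f(C)=C'$. Then $\theta(1)=1$ and $\theta(DA^+)=0$, so $\theta(c)=\vep(c)1$ for $c\in C$. Hence $c=\theta(c_1)f(c_2)=f(c)$, and $C=C'$. The subcoalgebras $C$ cover $H$, so $\dim H\leqslant\dim L+\mu$.

(2) A finite matrix has its entries in a Hopf subalgebra $L$ of countable dimension. By flatness, its kernel over $H$ is generated by its kernel over $L$. This gives (A). For any Hopf subalgebra $L$, the map
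\[
H\otimes_LH\longrightarrow (H/HL^+)\otimes H,\qquad x\otimes y\mapsto\overline{x_1}\otimes x_2y,
\]
has the inverse $\overline x\otimes y\mapsto x_1\otimes S(x_2)y$. If $HL^+=H^+$, it follows that the multiplication $H\otimes_LH\to H$ is bijective. Then $H\otimes_L(H/L)=0$, and $H=L$ by faithful flatness. This gives (B).
\end{proof}

\subsection{Based complexes}

A \emph{based complex} is a chain complex of free left $H$-modules in degrees $\geqslant0$, together with a basis $B=\bigsqcup_iB_i$. Its \emph{entries} are the coefficients $a_{xy}\in H$ in $\partial x=\sum_ya_{xy}y$, for $x,y\in B$. A subset $X\subseteq B$ is \emph{closed} if it spans a subcomplex, which we also denote by $X$. For closed sets $X\subseteq Y$, the quotient $Y/X$ is a based complex with basis $Y\setminus X$, and its differential depends only on this set. Put
\[
\E^i(Y/X)=\mathrm H^i\bigl(\Hom_H(Y/X,H)\bigr).
\]
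This is a right $H$-module. An $i$-cochain on $Y/X$ is a function $e\colon Y\cap B_i\to H$ vanishing on $X$, and $(\delta e)(x)=\sum_ya_{xy}e(y)$. The \emph{values} of a cochain are its values on basis elements. For closed sets $X\subseteq Y\subseteq Z$ there is a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to\E^i(Z/Y)\to\E^i(Z/X)\to\E^i(Y/X)\to\E^{i+1}(Z/Y)\to\cdots .
\end{equation}

The next statement is Eklof's lemma \cite[XII.1.5]{EM02} for complexes.

\begin{lem}\label{lem:eklof}
Let $B$ be the union of a continuous chain $(X_\xi)$ of closed sets with $X_0=\emptyset$. If $\E^i(X_{\xi+1}/X_\xi)=0$ for all $\xi$, then $\E^i(B)=0$.
\end{lem}
\begin{proof}
Let $b$ be an $i$-cocycle, and suppose that $b=\delta e$ on $X_\xi$. Extend $e$ by zero. Then $b-\delta e$ is a cocycle on $X_{\xi+1}/X_\xi$, hence the coboundary of a cochain vanishing on $X_\xi$. Adding this cochain to $e$ extends the primitive to $X_{\xi+1}$. At limit ordinals take unions.
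\end{proof}

\emph{From here until Corollary~\ref{cor:size}, we assume that ${}_HH$ has finite injective dimension $d$, that $\mu$ is admissible, and that $\kappa:=\dim H>\mu$.}

\begin{defn}
An \emph{$n$-decomposition} of a based complex $B$ is a continuous chain $(X_\xi)$ of closed sets from $\emptyset$ to $B$ such that $|X_{\xi+1}\setminus X_\xi|\leqslant\mu$ and $\E^i(X_{\xi+1}/X_\xi)=0$ for all $\xi$ and all $i\geqslant n$. The sets $X_{\xi+1}\setminus X_\xi$ are its \emph{blocks}. A closed set that is a union of blocks is \emph{adapted}.

A family of closed subsets of $B$ is \emph{rich} if it is closed under unions of nonempty chains and each $Z\subseteq B$ lies in a member of cardinality at most $|Z|+\mu$.
\end{defn}

Decompositions of the successive quotients of a continuous chain can be concatenated. The intersection of two rich families is rich, as one sees by enlarging a set alternately in the two families $\omega$ times. Part (1) of the next lemma is an elementary form of Hill's lemma (cf.\ \cite{ST07}).

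\begin{lem}\label{lem:rich}
Let $B$ be a based complex.
\begin{enumerate}
\item The adapted sets of an $n$-decomposition form a rich family. If $X\subseteq Y$ are adapted, then $Y/X$ has an $n$-decomposition, and $\E^i(Y/X)=0$ for $i\geqslant n$.
\item Let $r\geqslant0$, and suppose that $\mathrm H_i(B)=0$ for $i>r$. There is a rich family $\mathcal S$ containing $\emptyset$ whose members have no homology above degree $r$. For $X\subseteq Y$ in $\mathcal S$, the complex $Y/X$ has bounded homology, and
\[
\E^i(X)=0\quad(i>r+d),\qquad \E^i(Y/X)=0\quad(i>r+d+1).
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) Unions of adapted sets are adapted. To enlarge a set to an adapted one, add the supports of the boundaries of its elements and the blocks it meets, and repeat $\omega$ times. The blocks contained in $Y\setminus X$, in their given order, form an $n$-decomposition of $Y/X$. The vanishing follows from Lemma~\ref{lem:eklof}.

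(2) Let $i>r$, and let $F\subseteq B_i$ be finite and nonempty. By (A), the module of cycles supported in $F$ has at most $\mu$ generators. So there is a set $\sigma(F)\subseteq B_{i+1}$ of cardinality at most $\mu$ such that all these cycles bound chains supported in $\sigma(F)$. Let $\mathcal S$ consist of the closed sets that contain $\sigma(F)$ whenever they contain $F$. This family is rich, and each $X\in\mathcal S$ is exact above degree $r$. The part of $X$ in degrees $\geqslant r$ is then a free resolution of some module $N$, so $\E^i(X)=\Ext_H^{i-r}(N,H)=0$ for $i>r+d$. The assertions on $Y/X$ follow from the long exact sequences.
\end{proof}

\subsection{Translation of cocycles}

For a Hopf subalgebra $L$, let $L^\sharp\subseteq H^*$ be the annihilator of $L^+H+\Bbbk1$. For $\phi\in L^\sharp$, put $T_\phi(h)=\phi(h_1)h_2$. Since $\phi(ah)=\vep(a)\phi(h)$ for $a\in L$ and $h\in H$, and $\phi(1)=0$, we have
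\begin{equation}\label{eq:T}
T_\phi(ah)=aT_\phi(h),\qquad T_\phi(a)=0,\qquad T_\phi(ah_1)S(h_2)=\phi(h)a .
\end{equation}
We apply $T_\phi$ to a cochain by applying it to each value. On a based complex with entries in $L$, this operation commutes with $\delta$ by the first identity.

\begin{lem}\label{lem:transl}
\leavevmode
\begin{enumerate}
\item If $L$ is a Hopf subalgebra with $\dim L<\kappa$, then $\dim H/(L^+H+\Bbbk1)=\kappa$.
\item Let $z$ be a cocycle on a based complex, not a coboundary. If $L$ contains the entries of the complex and the values of $z$, and $0\neq\phi\in L^\sharp$, then there is $h\in H$ such that $T_\phi(zh)$ is not a coboundary.
\item If $|B|<\kappa$ and $\dim\E^n(B)\leqslant\mu$, then $\E^n(B)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Otherwise there is a Hopf subalgebra $K\supseteq L$ with $\dim K<\kappa$ and $H=K+L^+H$. Then $H^+=K^+H$, contrary to (B).

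(2) Choose $y$ with $\phi(y)=1$. By \eqref{eq:T}, $z=T_\phi(zy_1)S(y_2)$. The coboundaries form a right $H$-module, so they cannot include all the $T_\phi(zh)$.

(3) Choose cocycles representing a basis of $\E^n(B)$, and choose $L$ of dimension less than $\kappa$ containing their values and the entries of $B$. By (1) there is a nonzero $\phi\in L^\sharp$. The operator $T_\phi$ kills the chosen cocycles, so it is zero on $\E^n(B)$. By (2), the basis is empty.
\end{proof}

The following argument is modelled on \cite{EF88}. The operators $T_\phi$ take the place of the coordinate projections of a direct sum.

\begin{lem}\label{lem:diag}
Let $\lambda$ be a regular cardinal with $\mu<\lambda\leqslant\kappa$. Let $B$ be the union of a continuous chain $(X_\xi)_{\xi<\lambda}$ of closed sets of cardinality less than $\lambda$, with $X_0=\emptyset$. Suppose that $\dim\E^n(B)\leqslant\mu$ and that $\E^{n+1}(X_\zeta/X_\xi)=0$ for all $\xi<\zeta$. Then there is a club $\Lambda\subseteq\lambda$ containing $0$ such that $\E^n(X_\zeta/X_\xi)=0$ for all $\xi<\zeta$ in $\Lambda$.
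\end{lem}
\begin{proof}
Put
\[
\Gamma=\{\xi<\lambda\mid\E^n(X_\zeta/X_\xi)\neq0\text{ for some }\zeta>\xi\}.
\]
By Lemma~\ref{lem:eklof}, $\E^{n+1}(B/X_\zeta)=0$. So $\E^n(X_\zeta)$ is a quotient of $\E^n(B)$, and it vanishes by Lemma~\ref{lem:transl}(3). Thus $0\notin\Gamma$, and it suffices to show that $\Gamma$ is not stationary. Suppose that it is.

For $\xi<\zeta<\zeta'$, the map $\E^n(X_{\zeta'}/X_\xi)\to\E^n(X_\zeta/X_\xi)$ is onto by \eqref{eq:les}. Hence, after passing to a club containing $0$ and reindexing, we may assume that $\E^n(X_{\xi+1}/X_\xi)\neq0$ for all $\xi\in\Gamma$. For such $\xi$, let $z_\xi$ be a cocycle on $X_{\xi+1}/X_\xi$ with nonzero class. Also fix at most $\mu$ cocycles $c_j$ on $B$ whose classes span $\E^n(B)$ over $\Bbbk$.

We claim that there are Hopf subalgebras $L_\xi$ and nonzero $\phi_\xi\in L_\xi^\sharp$, for $\xi\in\Gamma$, such that
\begin{enumerate}
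\item[(i)] $L_\xi$ contains the entries of $X_{\xi+1}$, the values of $z_\xi$, and the values of all $c_j$ on $X_{\xi+1}$;
\item[(ii)] for each $h\in H$, we have $\phi_\xi(h)=0$ for all sufficiently large $\xi\in\Gamma$.
\end{enumerate}
If $\lambda<\kappa$, take all $L_\xi$ equal to one Hopf subalgebra $L$ of dimension at most $\lambda$ satisfying (i). By Lemma~\ref{lem:transl}(1), we may take the $\phi_\xi$ to be distinct coordinate functionals for a basis of $H/(L^+H+\Bbbk1)$. If $\lambda=\kappa$, enumerate a basis of $H$ in order type $\kappa$. Take $L_\xi$ of dimension less than $\kappa$, satisfying (i) and containing the first $\xi$ basis elements, and take any nonzero $\phi_\xi\in L_\xi^\sharp$. Then (ii) holds because $\phi_\xi(L_\xi)=0$. This proves the claim.

Write $T_\xi=T_{\phi_\xi}$. By Lemma~\ref{lem:transl}(2), there is a cocycle $w_\xi$ on $X_{\xi+1}/X_\xi$ such that $T_\xi w_\xi$ has nonzero class in $\E^n(X_{\xi+1}/X_\xi)$. We construct compatible $n$-cocycles $b_\xi$ on the $X_\xi$, taking unions at limits. Since $\E^{n+1}(X_{\xi+1}/X_\xi)=0$, the cocycle $b_\xi$ extends to a cocycle $b'$ on $X_{\xi+1}$. If $\xi\notin\Gamma$, put $b_{\xi+1}=b'$. If $\xi\in\Gamma$, choose $b_{\xi+1}\in\{b',\,b'+w_\xi\}$ so that
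\begin{equation}\label{eq:diag}
T_\xi b_{\xi+1}\neq\delta u\quad\text{for every cochain $u$ on $X_{\xi+1}$ vanishing on $X_\xi$.}
\end{equation}
The two candidates cannot both fail, by the choice of $w_\xi$.

The union $b$ of the $b_\xi$ is a cocycle on $B$. So $b=c+\delta e$, where $c$ is a $\Bbbk$-linear combination of the $c_j$. By (ii), for each $x\in B_{n-1}$ there is $\gamma(x)<\lambda$ such that $T_\xi(e(x))=0$ for all $\xi\in\Gamma$ with $\xi\geqslant\gamma(x)$. Since $\lambda$ is regular and the chain is continuous, the ordinals $\xi$ satisfying $\gamma(x)\leqslant\xi$ for all $x\in X_\xi\cap B_{n-1}$ form a club. Take $\xi\in\Gamma$ in this club. Then $T_\xi e$ vanishes on $X_\xi$. On $X_{\xi+1}$, condition (i) and \eqref{eq:T} give $T_\xi c=0$ and $T_\xi b=\delta(T_\xi e)$. This contradicts \eqref{eq:diag}.
\end{proof}

\subsection{The decomposition theorem}

\begin{thm}\label{thm:dec}
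Let $B$ be a based complex with bounded homology and $|B|\leqslant\kappa$, and let $n\geqslant0$. If $\dim\E^i(B)\leqslant\mu$ for all $i\geqslant n$, then $B$ has an $n$-decomposition. In particular, $\E^i(B)=0$ for all $i\geqslant n$.
\end{thm}
\begin{proof}
We use induction on $\lambda=|B|$, for all $n$ at once. If $\lambda\leqslant\mu$, then a single block suffices, by Lemma~\ref{lem:transl}(3). Let $\lambda>\mu$, and take $r$ and $\mathcal S$ as in Lemma~\ref{lem:rich}(2).

\smallskip
\emph{Case 1: $\lambda$ is regular.}
Write $B$ as the union of a continuous chain $(X_\xi)_{\xi<\lambda}$ in $\mathcal S$, with $X_0=\emptyset$ and $|X_\xi|<\lambda$. Then $\E^i(X_\zeta/X_\xi)=0$ for $i>r+d+1$. Apply Lemma~\ref{lem:diag} in the degrees $i$ with $r+d+1\geqslant i\geqslant n$, in descending order, passing each time to the subchain indexed by the club. In the resulting chain, each $X_{\xi+1}/X_\xi$ has bounded homology, has fewer than $\lambda$ basis elements, and has $\E^i=0$ for $i\geqslant n$. By induction it has an $n$-decomposition. Concatenate these.

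\smallskip
\emph{Case 2: $\lambda$ is singular.}
We prove the following claim by the method of \cite{She75,Hod81}.

\smallskip
\noindent\textbf{Claim.} \emph{Let $m\geqslant0$, and let $\mathcal X\subseteq\mathcal S$ be a rich family such that $\E^i(X)=0$ for all $i\geqslant m$ and all $X\in\mathcal X$ with $|X|<\lambda$. Then $B$ has an $m$-decomposition.}
\smallskip

The claim settles Case 2. Indeed, with $\mathcal X=\mathcal S$ it gives an $m$-decomposition for $m=\max(n,r+d+1)$. Suppose that $B$ has an $m$-decomposition with $m>n$, and let $\mathcal X$ be the rich family of adapted members of $\mathcal S$. For $X\in\mathcal X$, Lemma~\ref{lem:rich}(1) gives $\E^i(X)=0$ for $i\geqslant m$, and $\E^m(B/X)=0$. So $\E^{m-1}(X)$ is a quotient of $\E^{m-1}(B)$, and it vanishes when $|X|<\lambda$ by Lemma~\ref{lem:transl}(3). The claim now gives an $(m-1)$-decomposition. After finitely many steps we reach $n$.

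We turn to the proof of the claim. Let $X\subseteq Y$ be members of $\mathcal X$ of cardinality less than $\lambda$. By \eqref{eq:les}, $\E^i(Y/X)=0$ for $i>m$. By induction, $Y$ has an $m$-decomposition, and so does $Y/X$ if $\E^m(Y/X)=0$. Call $X\in\mathcal X$ \emph{stable} if $\E^m(Y/X)=0$ for every $Y\in\mathcal X$ with $Y\supseteq X$ and $|Y|=|X|$.

\smallskip
\emph{Step 1: if $\mu\leqslant\nu<\lambda$, then every $Z\subseteq B$ with $|Z|\leqslant\nu$ lies in a stable set of cardinality $\nu$.}
Otherwise we can build a continuous chain $(Y_\xi)_{\xi<\nu^+}$ in $\mathcal X$, of sets of cardinality $\nu$ containing $Z$, with $\E^m(Y_{\xi+1}/Y_\xi)\neq0$ for every $\xi$. Its union $Y$ lies in $\mathcal X$ and has cardinality $\nu^+<\lambda$, so it has an $m$-decomposition. The blocks meeting a given term of the chain are all contained in one later term. Iterating $\omega$ times, we find an adapted term $Y_\xi$. In the exact sequence
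\[
\E^m(Y/Y_\xi)\longrightarrow\E^m(Y_{\xi+1}/Y_\xi)\longrightarrow\E^{m+1}(Y/Y_{\xi+1})
\]
both outer terms vanish, a contradiction.

\smallskip
\emph{Step 2: construction of the decomposition.}
Let $\gamma$ be the cofinality of $\lambda$. Choose a continuous strictly increasing sequence of cardinals $(\nu_j)_{j<\gamma}$ with supremum $\lambda$ and $\nu_0\geqslant\mu+\gamma$. By recursion on $s<\omega$, for all $j<\gamma$ simultaneously, we choose stable sets $X_j^s$ of cardinality $\nu_j$. Each comes with an enumeration $X_j^s=\{x^s_{j,\xi}\mid\xi<\nu_j\}$ and an $m$-decomposition.

Choose the $X_j^0$ so that they cover $B$. By Step 1, choose $X_j^{s+1}$ to contain
\begin{enumerate}
\item[(a)] the sets $X_l^s$ for $l\leqslant j$;
\item[(b)] the elements $x^s_{l,\xi}$ for $j<l<\gamma$ and $\xi<\nu_j$;
\item[(c)] every block of $X_{j+1}^s$ that meets $X_j^s$.
\end{enumerate}
These are at most $\nu_j$ elements in all. Since $X_j^s$ is stable, $X_j^{s+1}/X_j^s$ has an $m$-decomposition. Append it to that of $X_j^s$ to obtain the decomposition of $X_j^{s+1}$.

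Put $X_j=\bigcup_sX_j^s$, with the resulting $m$-decomposition. The chain $(X_j)_{j<\gamma}$ is increasing by (a). It is continuous by (b): if $l$ is a limit and $\xi<\nu_l$, then $\xi<\nu_j$ for some $j<l$, and so $x^s_{l,\xi}\in X_j$. By (c), the closed set $X_j$ is a union of blocks of $X_{j+1}$. Hence $X_{j+1}/X_j$ has an $m$-decomposition, by Lemma~\ref{lem:rich}(1). Concatenating the decompositions of $X_0$ and of these quotients proves the claim.

The last assertion of the theorem follows from Lemma~\ref{lem:eklof}.
\end{proof}

We now drop the standing assumptions.

\begin{cor}\label{cor:size}
If $H$ is left AS-Gorenstein, then $\dim H\leqslant\mu$ for every admissible $\mu$. In particular, $\dim H\leqslant\max(|\Bbbk|,\aleph_0)$.
\end{cor}
\begin{proof}
Suppose that $\dim H>\mu$. A basis $B$ of the resolution $P$ has $|B|\leqslant\dim H$, and each $\E^i(B)=\Ext^i_H(\Bbbk,H)$ has dimension at most $1$. Theorem~\ref{thm:dec} gives $\lint=0$, which is false. The last assertion follows from Proposition~\ref{prop:adm}(1).
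\end{proof}

\section{\texorpdfstring{The $S^4$-formula without additional hypotheses}{The S4-formula without additional hypotheses}}\label{sec:S4}

We treat homological integrals first and cointegrals second.

\subsection{AS-Gorenstein Hopf algebras}

After Corollary~\ref{cor:size} and Lemma~\ref{lem:char}(3), only Hopf algebras of countable dimension remain. For these we show that the homological integral is detected on a finite subcomplex.

A tower $V_0\leftarrow V_1\leftarrow\cdots$ is \emph{Mittag-Leffler} if, for each $s$, the images of the later terms in $V_s$ stabilize. It is \emph{pro-zero} if they stabilize at $0$. A Mittag-Leffler tower has $\limone=0$, and its limit maps onto each stable image; see \cite[Section~3.5]{Wei94} for the facts on towers used here. The first step of the next proof is the linear form of an observation of Gray \cite{Gra66}.

\begin{lem}\label{lem:tower}
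Let $H$ have countable dimension, and let $B$ be a based complex with countable basis. Write $B$ as the union of finite closed sets $X_0\subseteq X_1\subseteq\cdots$. If $\E^i(B)$ and $\E^{i+1}(B)$ are finite-dimensional, then the maps $\E^i(B)\to\E^i(X_s)$ are injective for large $s$, and their cokernels form a pro-zero tower.
\end{lem}
\begin{proof}
Let $(V_s)$ be a tower of spaces of countable dimension that is not Mittag-Leffler. For some term $V$, the images $W_s\subseteq V$ of the later terms do not stabilize. Then $\varprojlim V/W_s$ is isomorphic to a product of infinitely many nonzero spaces, so it has uncountable dimension. The same therefore holds for $\limone W_s=\operatorname{Coker}(V\to\varprojlim V/W_s)$, and for $\limone V_s$, which maps onto $\limone W_s$.

The restriction maps on cochains are surjective, so we have the Milnor sequences
\begin{equation}\label{eq:milnor}
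0\longrightarrow\limone\E^{j-1}(X_s)\longrightarrow\E^j(B)\longrightarrow\varprojlim\E^j(X_s)\longrightarrow0 .
\end{equation}
Taking $j=i$ and $j=i+1$, we see that the towers $\E^{i-1}(X_s)$ and $\E^i(X_s)$ are Mittag-Leffler. Hence $\E^i(B)=\varprojlim\E^i(X_s)$. The kernels of the maps $\E^i(B)\to\E^i(X_s)$ form a descending chain with zero intersection in a finite-dimensional space, so they are eventually zero. The images of these maps are the stable images, so the cokernels are pro-zero.
\end{proof}

\begin{thm}\label{thm:main}
Let $H$ be a left AS-Gorenstein Hopf algebra.
\begin{enumerate}
\item The right $H^*$-module $\lint$ is rational. Thus there are a group-like element $g$ and a character $\alpha$ such that $t\lhd f=f(g)t$ and $th=\alpha(h)t$ for all $t\in\lint$.
\item $S^4(h)=g(\alpha\rhu h\lhu\alpha^{-1})g^{-1}$ for all $h\in H$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $\chi\colon H^*\to\Bbbk$ describe the action on $\lint$. If $\Bbbk$ is infinite, then $\dim H\leqslant|\Bbbk|$ by Corollary~\ref{cor:size}, and Lemma~\ref{lem:char}(3) applies.

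If $\Bbbk$ is finite, then $H$ has countable dimension by the same corollary, so $P$ has a countable basis $B$. By Lemma~\ref{lem:tower}, there is a finite closed set $X$ such that $\lint=\E^d(B)\to\E^d(X)$ is injective. Let $c\in\Hom_H(P_d,H)$ be a cocycle with nonzero class. There is a finite-dimensional subspace $V\subseteq H$ such that
\[
S^3(c(v_0)_3)\,S(v_{-1})\,c(v_0)_1\otimes c(v_0)_2\in V\otimes H\qquad\text{for all }v\in X\cap B_d .
\]
For $f\in V^\perp$, formula \eqref{eq:action} shows that $c\lhd f$ vanishes on $X$. Its class $\chi(f)[c]$ is therefore zero. Thus $\chi(V^\perp)=0$, and Lemma~\ref{lem:char}(1) applies.

(2) This is now the computation of \cite{WZ26}. For $t\neq0$, identity \eqref{eq:compat} reads $f(gh_1)\alpha(h_2)=\alpha(h_1)f(S^4(h_2)g)$. Since $f$ is arbitrary,
\begin{equation}\label{eq:mid}
gh_1\alpha(h_2)=\alpha(h_1)S^4(h_2)g .
\end{equation}
Hence $S^4(h)g=\alpha^{-1}(h_1)\alpha(h_2)S^4(h_3)g=g\,\alpha^{-1}(h_1)h_2\alpha(h_3)$.
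\end{proof}

In the terminology of \cite{WZ26}, part (1) says that $\lint$ is always an $(\id_H,S^4)$-twisted right-left Yetter--Drinfeld module.

\subsection{AS-co-Gorenstein Hopf algebras}

No dimension bound holds here, since every group algebra is AS-co-Gorenstein. Instead we use that $\Ext$ turns direct sums in its first argument into products. The same principle underlies the description of simple contramodules in \cite[Appendix~A]{Pos10}.

\begin{thm}\label{thm:co}
Let $H$ be a right AS-co-Gorenstein Hopf algebra.
\begin{enumerate}
\item The left $H^*$-module $\rcoint$ is rational. Thus there are a group-like element $\widetilde g$ and a character $\widetilde\alpha$ such that $f\rhd t=f(\widetilde g)t$ and $h\rhd t=\widetilde\alpha(h)t$ for all $t\in\rcoint$.
\item $S^4(h)=\widetilde g(\widetilde\alpha\rhu h\lhu\widetilde\alpha^{-1})\widetilde g^{-1}$ for all $h\in H$.
\end{enumerate}
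\end{thm}
\begin{proof}
(1) The right comodule $H$ is the injective hull of its coradical, and direct sums of injective comodules are injective \cite{Gre76}. Hence $H=\bigoplus_CI_C$, where $C$ runs over the simple subcoalgebras and $I_C\supseteq C$ is an injective hull of $C$. Let $\pi_C\colon H\to H$ be the projection onto $I_C$, and put $e_C=\vep\circ\pi_C$. Colinearity gives $\pi_C(x)=x\lhu e_C$. Computing with an injective resolution of $\Bbbk$, we obtain
\[
\rcoint=\prod_C\Ext^d_{\mathcal M^H}(I_C,\Bbbk),
\]
and $e_C$ acts as the projection onto the factor indexed by $C$. Some factor is nonzero, so some $e_C$ acts nontrivially. This $e_C$ vanishes on every simple subcoalgebra other than $C$, and Lemma~\ref{lem:char}(2) applies.

(2) Identity \eqref{eq:compat-co} gives \eqref{eq:mid} for the pair $(\widetilde g,\widetilde\alpha)$, and we conclude as before.
\end{proof}

\section{Applications}\label{sec:app}

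We first draw the consequences for the antipode. Its bijectivity is then used to prove Theorem~\ref{thm:B}(2). We end with the order of $S^2$.

\subsection{Bijectivity of the antipode}

\begin{cor}\label{cor:bij}
Let $H$ be AS-Gorenstein or AS-co-Gorenstein on one side. Then $S$ is bijective, and $H$ satisfies the same condition on the other side. Moreover, every finite subset of $H$ lies in a Hopf subalgebra that is finitely generated as an algebra.
\end{cor}
\begin{proof}
Replacing $H$ by $H^{\mathrm{op\,cop}}$ if necessary, we may assume that Theorem~\ref{thm:main} or Theorem~\ref{thm:co} applies. Formula \eqref{eq:S4} writes $S^4$ as a composite of bijections. So $S\colon H\to H^{\mathrm{op\,cop}}$ is an isomorphism of Hopf algebras, which interchanges the two sides. If $C$ is a finite-dimensional subcoalgebra, then $S^4(C)\subseteq gCg^{-1}$. The algebra generated by $g^{\pm1}$, $C$, $S(C)$, $S^2(C)$ and $S^3(C)$ is therefore a Hopf subalgebra.
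\end{proof}

\subsection{Finiteness of the trivial module}

We use the criterion of Bieri and Eckmann \cite{BE74}. It states that a right module $N$ over a ring $R$ is of type $\mathrm{FP}_\infty$ if and only if, for every set $J$, the map $N\otimes_RR^J\to N^J$ is bijective and $\Tor_j^R(N,R^J)=0$ for $j>0$. The first step of the proof follows the Mittag-Leffler method of Emmanouil and Talelli \cite{ET11}.

\begin{thm}\label{thm:FP}
Let $H$ be a left AS-Gorenstein Hopf algebra of dimension $d$. The trivial module is of type $\mathrm{FP}_\infty$ in each of the following cases:
\begin{enumerate}
\item $\Bbbk$ is countable;
\item $H$ is countably generated as an algebra;
\item $H$ is right faithfully flat over all its Hopf subalgebras.
\end{enumerate}
In case (3), $H$ is also finitely generated as an algebra.
\end{thm}
\begin{proof}
In each case $H$ has countable dimension. In cases (1) and (3) this follows from Proposition~\ref{prop:adm} and Corollary~\ref{cor:size}.

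\emph{Step 1: the left modules $H^J$ have finite flat dimension.}
Let $M$ be a cyclic left module. It has a free resolution with a countable basis $B=\bigcup_sX_s$ as in Lemma~\ref{lem:tower}. Since $\E^{d+1}(B)=\E^{d+2}(B)=0$, the tower $\E^{d+1}(X_s)$ is pro-zero. For an injective right module $I$ we have $I\otimes_HX_s=\Hom_{H^{\mathrm{op}}}(\Hom_H(X_s,H),I)$, and so
\[
\Tor_{d+1}^H(I,M)=\varinjlim\Hom_{H^{\mathrm{op}}}\bigl(\E^{d+1}(X_s),I\bigr)=0 .
\]
Thus injective right modules have flat dimension at most $d$. So do injective left modules, because $H\cong H^{\mathrm{op}}$ by Corollary~\ref{cor:bij}. The module $H^J$ has an injective resolution of length at most $d$, so its flat dimension is finite.

\emph{Step 2: duality.}
Now let $B=\bigcup_sX_s$ be a basis of $P$, and let $F$ be a flat left module. The cohomology of $\Hom_H(X_s,F)$ is $\E^i(X_s)\otimes_HF$. By Lemma~\ref{lem:tower}, the maps $\E^i(B)\otimes_HF\to\E^i(X_s)\otimes_HF$ are eventually injective, with pro-zero cokernels. The Milnor sequence with coefficients in $F$ therefore shows that the natural map
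\[
\Ext^i_H(\Bbbk,H)\otimes_HF\longrightarrow\Ext^i_H(\Bbbk,F)
\]
is bijective for all $i$. If a left module $M$ has a finite flat resolution $F_\bullet$, the spectral sequence of the double complex $\Hom_H(P,F_\bullet)$ consequently collapses. It gives
\[
\Tor_j^H(\lint,M)\cong\Ext_H^{d-j}(\Bbbk,M)\qquad(j\geqslant0),
\]
and for $j=0$ this is the natural map.

By Step 1 we may take $M=H^J$. The right-hand side is then $\Ext^{d-j}_H(\Bbbk,H)^J$, so the Bieri--Eckmann criterion shows that $\lint$ is of type $\mathrm{FP}_\infty$. This right module is the twist of the trivial one by the algebra automorphism $h\mapsto h\lhu\alpha$. Hence the trivial right module is of type $\mathrm{FP}_\infty$, and the bijection $S$ transfers this to the trivial left module.

Finally, $H^+$ is now a finitely generated left ideal. By Corollary~\ref{cor:bij}, $H^+=HL^+$ for a Hopf subalgebra $L$ that is finitely generated as an algebra. In case (3), the proof of Proposition~\ref{prop:adm}(2) gives $H=L$.
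\end{proof}

Condition (3) holds for pointed Hopf algebras \cite{Rad77}, for commutative or cocommutative ones \cite{Tak72}, and for cosemisimple ones \cite{Chi14}. In \cite[Section~2.1]{WZ26}, a Poincar\'e duality group over $\Bbbk$ is defined by two requirements: $\Bbbk G$ is AS-Gorenstein of finite global dimension, and $\Bbbk$ is of type $\mathrm{FP}_\infty$. Since group algebras are pointed, the second requirement is redundant.

\begin{cor}
Let $G$ be any group and $\Bbbk$ any field. If $\Bbbk G$ is left AS-Gorenstein and has finite global dimension, then $G$ is a Poincar\'e duality group over $\Bbbk$.\qed
\end{cor}

\begin{rem}
Over an uncountable field, we do not know whether the conclusion of Theorem~\ref{thm:FP} holds without (2) or (3). By the proof above, a counterexample would satisfy $\aleph_0<\dim H\leqslant|\Bbbk|$. Theorem~\ref{thm:A} does not depend on this question.
\end{rem}

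\subsection{\texorpdfstring{Order of $S^2$}{Order of the square of the antipode}}

\begin{cor}
Let $H$ be AS-Gorenstein or AS-co-Gorenstein on one side. If $H$ is a finitely generated module over a central Hopf subalgebra $A$, then the order of $S^2$ divides $2\dim(H/HA^+)$.
\end{cor}
\begin{proof}
By Corollary~\ref{cor:bij}, the condition holds on both sides. The assertion is proved in \cite[Corollary~4.14 and Proposition~4.15]{WZ26} under a coreflexivity or $\mathrm{FP}_d$ hypothesis. That hypothesis is used there only to invoke \cite[Theorems~3.9 and~3.16]{WZ26}, whose conclusions are supplied by Theorems~\ref{thm:main} and~\ref{thm:co}.
\end{proof}

\end{document}
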